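\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,bm}
\usepackage{hyperref}

\def\P{\mathbb{P}}
\def\t{\mathrm{t}}
\def\F{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the Markov structure of the multi-type coalescent point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Popovic and Rivas showed that the genealogy of the standing population of a multi-type branching process, together with the types along its lineages, can be read off from a sequence-valued Markov chain. We give a short proof of their theorem. The transition law is found one coordinate at a time, from a single application of the branching property, and no decomposition of conditioned trees is needed.

We also determine how the chain moves when a coalescence time is infinite, a case which the original transition rule does not cover.
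\end{abstract}

\noindent \textit{Running head.} A short proof for the multi-type coalescent.\\
\textit{MSC Subject Classification.} Primary 60J80; secondary 60J05, 92D10.

\tableofcontents

\section{Introduction}

A phylogeny of living species shows only those lineages that have lasted until the present. To compare it with a model of speciation and extinction, one would like to generate these lineages directly, without simulating the ones that died out. When the model lets diversification depend on a trait, the traits of the ancestors have to be generated too.

Mathematically, the object in question is the reduced tree of a branching process \cite{FS77}. The coalescent point process describes this tree from left to right, by listing the coalescence times of neighbouring individuals. These times are independent in the binary models of \cite{P04} and \cite{L10}. For a general Galton--Watson process they are not, but Lambert and Popovic \cite{LP13} expressed them through a Markov chain which counts the surviving branches that are still to be visited. Popovic and Rivas \cite{PR13} extended this chain to multi-type processes. Their main result, Theorem~2.1 of \cite{PR13}, is the subject of this paper.

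The probabilistic part of the arguments in \cite{LP13} and \cite{PR13} has two stages. First, the subtree containing the next individual is identified, given the history of the chain, as a branching tree conditioned to survive. Second, one needs the joint law of the surviving offspring along the left-most lineage of such a tree. For this purpose \cite{PR13} develops a multi-type version of Geiger's spine decomposition \cite{G99}.

We replace both stages by one computation. Instead of finding the law of a subtree, we find the law of a single coordinate of the next state, and we include the older coordinates of that state in the conditioning. All that is then known about the descendants of the relevant ancestor is that some of them are alive today. The coordinate therefore has the law of a list of surviving children, conditioned to be non-empty. Multiplying these laws gives the theorem.

\section{Multi-type Coalescent Model and General Results}

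We set up the model and state the theorem, keeping close to the notation of \cite{PR13}. The proofs are in Section~\ref{sec:proofs}.

\subsection{Multi-type branching process}

The types are $1,\dots,k$. A \emph{word} is a finite sequence $\bm v=(\bm v_{[1]},\bm v_{[2]},\dots)$ of types, and $\|\bm v\|$ is its length. The types of the children of a type $\ell$ individual, read from left to right, form a random word with law $Q_\ell$. We allow any laws $Q_\ell$ on words. This includes both orderings of siblings used in \cite{PR13}: the uniformly random one, and the special one for linear-fractional offspring.

Let $\bm Z^{(n)}$ be the vector of type counts in generation $n$, let $|\bm Z^{(n)}|$ be the size of that generation, and write $\P_\ell$ for the law of the process started from one individual of type $\ell$. As in \cite{PR13}, the mean matrix $\bm M=(m_{\ell\ell'})$ is finite, and the process is \emph{positive regular} (some power $\bm M^R$ has only positive entries) and \emph{non-singular} (it is not the case that every individual has exactly one child). The survival probabilities
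$$p_{n,\ell}:=\P_\ell(\bm Z^{(n)}\neq\bm 0),\qquad n\ge0,$$
are non-increasing in $n$. They are positive, because no row of $\bm M$ vanishes.

\subsection{Single-type coalescent point process}

In the planar embedding of \cite{LP13}, generation $-n$ consists of the individuals $(-n,j)$, $j\ge1$. The next generation lists the children of $(-n,1)$, then those of $(-n,2)$, and so on, so that lineages never cross. Individuals of generation $0$ are called \emph{standing}. An individual \emph{survives} if it is standing or has a standing descendant. With $(-n,a_i(n))$ denoting the ancestor of $(0,i)$ in generation $-n$, the \emph{coalescence times} are
$$A_i:=\min\{n\ge1: a_i(n)=a_{i+1}(n)\},\quad i\ge 1,$$
where $\min\emptyset=\infty$. We also put $A_0:=\infty$.

Theorem~2.1 of \cite{LP13} concerns the numbers $D_i(n)$ of surviving children of $(-n,a_i(n))$ that lie strictly to the right of the lineage of $(0,i)$. It states that $(D_i)$ is a Markov chain, and that $A_i$ is the position of the first non-zero entry of $D_i$. The same paper proposes a sparser process of point measures. Blancas and Palau \cite{BP24}, who study varying environments, showed that this sparser process can fail to be Markov. So it matters exactly what the past reveals about the unexplored part of the tree, and our proof makes this explicit.

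\subsection{Multi-type coalescent point process}

We keep the embedding, and let $\t(-n,j)$ be the type of $(-n,j)$. Let $\F_n$ be the $\sigma$-field generated by the types and the genealogy of generations $-n,-n-1,\dots$. Let $T_{n,j}$ be the planar tree, with types but without lattice positions, formed by $(-n,j)$ and its descendants up to generation $0$. Individuals reproduce independently according to their types, which means that for every $n\ge1$:
\begin{itemize}
\item[(BP)] Given $\F_n$, the trees $T_{n,1},T_{n,2},\dots$ are independent, and $T_{n,j}$ is distributed as the first $n$ generations of a branching tree with root type $\t(-n,j)$.
\end{itemize}
We assume nothing else about the population. In particular, no form of stationarity is required.

The \emph{ancestral lineage} of $(0,i+1)$ is the list of types
$$\bm A_i:=\big(\t(-n,a_{i+1}(n)),\ 0\le n<A_i\big).$$
For $i,n\ge1$, let $\bm D_i(n)$ be the word of types of the surviving children of $(-n,a_i(n))$, starting with the child on the lineage of $(0,i)$ and moving to the right. Put $\bm D_i:=(\bm D_i(n))_{n\ge1}$. By definition,
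\begin{equation}\label{first}
\bm D_i(n+1)_{[1]}=\t(-n,a_i(n)),\qquad n\ge0.
\end{equation}

Two laws enter the transition rule. Draw a word from $Q_\ell$ and keep each of its letters independently, a letter $\ell'$ being kept with probability $p_{n-1,\ell'}$. Call the resulting word $\bm\sigma_{n,\ell}$. It has the law of the word of surviving children of a type $\ell$ individual in generation $-n$, so it is non-empty with probability $p_{n,\ell}$. The first law is
$$q_{n,\ell}(\bm w):=\P(\bm\sigma_{n,\ell}=\bm w)/p_{n,\ell},\qquad \bm w\ne\emptyset .$$
The second is the law of a sequence $\bm\eta_{N,\ell}$ of $N$ words, drawn from the last to the first, in which the first letter of each word is the parent type for the next draw:
\begin{equation}\label{eta}
\P\big(\bm\eta_{N,\ell}=(\bm w_1,\dots,\bm w_N)\big)=\prod_{n=1}^N q_{n,\ell_n}(\bm w_n),
\end{equation}
where $\ell_N:=\ell$ and $\ell_n:=(\bm w_{n+1})_{[1]}$ for $n<N$. The sequence $\bm\eta_{0,\ell}$ is empty.

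\begin{rem}\rm
This is the $\bm\eta_{N,\ell}$ of \cite{PR13}. There the type counts of $\bm\sigma_{n,\ell}$, conditioned to be non-zero, are called $\bm\zeta'_{n,\ell}$, and $q_{n,\ell}$ is the law of their ordering $\bm d(\bm\zeta'_{n,\ell})$. Survivors inherit their order from the embedding. If siblings are ordered uniformly, then so are the survivors. Indeed, given the number of children, the pairs (type, kept or not) are exchangeable, so given the kept positions the kept types are exchangeable.
\end{rem}

\begin{thm}[Popovic and Rivas]\label{main}
For every $i\ge1$,
\begin{equation}\label{func}
A_i=\min\{n\ge1:\|\bm D_i(n)\|>1\},\qquad
\bm A_i=\big(\bm D_{i+1}(1)_{[1]},\dots,\bm D_{i+1}(A_i)_{[1]}\big).
\end{equation}
The sequence $(\bm D_i)_{i\ge1}$ is a Markov chain. Given $\bm D_1,\dots,\bm D_i$ with $A_i<\infty$, the next state satisfies
\begin{equation}\label{trans}
\begin{aligned}
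\bm D_{i+1}(n)&=\bm D_i(n)\quad\text{for } n>A_i,\\
\bm D_{i+1}(A_i)&=\big(\bm D_i(A_i)_{[2]},\bm D_i(A_i)_{[3]},\dots\big),\\
\big(\bm D_{i+1}(1),\dots,\bm D_{i+1}(A_i-1)\big)&\overset{d}{=}\bm\eta_{A_i-1,\,\bm D_i(A_i)_{[2]}}.
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}\rm
Populations satisfying (BP) exist. The rows of types in successive generations evolve as a Markov chain on the compact space $\{1,\dots,k\}^{\mathbb N}$. Every type has children with positive probability. Hence the first $r$ individuals of a row are children of the first $L$ individuals of the previous row with a probability that tends to $1$ as $L\to\infty$, uniformly in that previous row. The chain is therefore Feller and has an invariant law. Its stationary version, started at time $-\infty$, is such a population.
\end{rem}

\section{Special case: Infinite coalescence times}

The rule (\ref{trans}) refers to $\bm D_i(A_i)$, so it makes sense only if $A_i<\infty$. This is the only case treated in \cite{PR13}. However, neighbouring individuals in a subcritical population need not be related. The following complement shows that the chain then starts afresh.

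\begin{prop}\label{infinite}
Exactly one of the following holds.
\begin{itemize}
\item[(a)] $\lim_n p_{n,\ell}>0$ for all $\ell$. Then almost surely $A_i<\infty$ for all $i\ge1$.
\item[(b)] $\lim_n p_{n,\ell}=0$ for all $\ell$. Then on $\{A_i=\infty\}$ the conditional law of $\bm D_{i+1}$ given $\bm D_1,\dots,\bm D_i$ is the law of $\bm D_1$. This law is the limit of the laws of $\bm\eta_{N,\ell}$ as $N\to\infty$, in the sense of finite-dimensional distributions, for any $\ell$.
\end{itemize}
\end{prop}

\section{Discussion of Results}

The paper contains two things:

(1) a proof of the representation (\ref{func}) and the transition rule (\ref{trans}) which uses only (BP), the countability of the set of types, and $p_{n,\ell}>0$; and

(2) a description of the chain at infinite coalescence times.

The deterministic observations in (1) are those of \cite{LP13} and \cite{PR13}. The idea that the next subtree is unexplored, apart from its survival, comes from the proof of Theorem~2.1 in \cite{LP13}. Summing over the position of a randomly located individual is the usual way of proving a strong Markov property.

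The simplification lies in using this idea at every level below $A_i$, with the older coordinates of $\bm D_{i+1}$ added to the past. One identity, (\ref{key}) below, then gives both the independence from the past and the law of the new lineage. We never need the law of a conditioned tree, the rank of its first surviving child, or the conditional independence of its subtrees, which are the subject of Lemma~5.1 of \cite{PR13}.

Part (2) has no counterpart in \cite{PR13}. Its proof uses Doeblin's contraction argument and the classical transience theorem from \cite{H63}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of results for the multi-type coalescent point process}

We begin with the law of one coordinate.

\begin{lem}\label{one}
Let $i\ge0$ and $n\ge1$, and put
$$H:=\big(\bm D_1,\dots,\bm D_i;\ \bm D_{i+1}(n+1),\bm D_{i+1}(n+2),\dots\big).$$
Given $H$ and the event $\{A_i>n\}$, the word $\bm D_{i+1}(n)$ has law $q_{n,\ell}$, where $\ell=\bm D_{i+1}(n+1)_{[1]}$.
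\end{lem}

\subsubsection*{Proof of Lemma~\ref{one}}

Write $T_j:=T_{n,j}$, and let $\bm W_j$ be the word of types of the surviving children of $(-n,j)$. Let $G_j$ be the event that $T_1,\dots,T_{j-1}$ contain exactly $i$ standing individuals in total. The event $\{A_i>n\}$ says that $(0,i+1)$ is the left-most standing individual of its tree. It is therefore the disjoint union of the events
$$E_j:=G_j\cap\{\bm W_j\ne\emptyset\},\qquad j\ge1.$$
On $E_j$ we have $a_{i+1}(n)=j$, $\bm D_{i+1}(n)=\bm W_j$ and $\bm D_{i+1}(n+1)_{[1]}=\t(-n,j)$.

On $E_j$, the value of $H$ does not change if $T_j$ is replaced by another surviving tree with the same root type. To see this, note that the ancestors of $(0,1),\dots,(0,i)$ back to generation $-n$, and the coordinates $1,\dots,n$ of $\bm D_1,\dots,\bm D_i$, are read from $T_1,\dots,T_{j-1}$. All other entries of $H$ list survivors in generation $-n$ or earlier. Once the ancestors of $(0,1),\dots,(0,i+1)$ in generation $-n$ are known, these entries depend only on $\F_n$ and on which trees survive. Thus $H=H_j$ on $E_j$, where $H_j$ is determined by $\F_n$ and the trees other than $T_j$.

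Fix a type $\ell$, and let $\Gamma$ be a measurable set of values of $H$ on which $\bm D_{i+1}(n+1)_{[1]}=\ell$. The event
$$K_j:=G_j\cap\{H_j\in\Gamma,\ \t(-n,j)=\ell\}$$
is also determined by $\F_n$ and the trees other than $T_j$. So by (BP), for every word $\bm w\neq\emptyset$,
\begin{equation}\label{key}
\P\big(H\in\Gamma,\,A_i>n,\,\bm D_{i+1}(n)=\bm w\big)
=\sum_{j\ge1}\P(K_j,\,\bm W_j=\bm w)
=\P(\bm\sigma_{n,\ell}=\bm w)\sum_{j\ge1}\P(K_j).
\end{equation}
Summing over $\bm w\ne\emptyset$ gives $\P(H\in\Gamma,A_i>n)=p_{n,\ell}\sum_j\P(K_j)$. Hence the left side of (\ref{key}) equals $q_{n,\ell}(\bm w)\,\P(H\in\Gamma,A_i>n)$, as claimed. $\Box$

\subsubsection*{Proof of Theorem~\ref{main}}

Lineages do not cross, so $A_i>n$ exactly when $(0,i)$ is the right-most standing descendant of $(-n,a_i(n))$. This means that none of its ancestors in generations $-1,\dots,-n$ has a surviving child to the right of its lineage, that is, $\|\bm D_i(1)\|=\dots=\|\bm D_i(n)\|=1$. This proves the formula for $A_i$. The formula for $\bm A_i$ follows from (\ref{first}).

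In particular, $A_i$ is a function of $\bm D_i$ for $i\ge1$. Now let $i,N\ge0$, apply Lemma~\ref{one} for $n=N,N-1,\dots,1$ in turn, and compare the product with (\ref{eta}). We find that on $\{A_i>N\}$, given $\bm D_1,\dots,\bm D_i$ and $(\bm D_{i+1}(n))_{n>N}$,
\begin{equation}\label{chain}
\big(\bm D_{i+1}(1),\dots,\bm D_{i+1}(N)\big)\overset{d}{=}\bm\eta_{N,\ell},\qquad \ell=\bm D_{i+1}(N+1)_{[1]}.
\end{equation}

Suppose that $A_i=N+1<\infty$. For $n>N+1$, the individuals $(0,i)$ and $(0,i+1)$ have the same ancestors in generations $-n$ and $-n+1$, so $\bm D_{i+1}(n)=\bm D_i(n)$. Their ancestors in generation $-N$ are distinct siblings. No surviving sibling lies between these two, since its standing descendants would lie between $(0,i)$ and $(0,i+1)$. So $\bm D_{i+1}(N+1)$ is $\bm D_i(N+1)$ without its first letter. These are the first two lines of (\ref{trans}). They show that $(\bm D_{i+1}(n))_{n>N}$ is a function of $\bm D_i$, and that $\ell=\bm D_i(A_i)_{[2]}$ in (\ref{chain}). The third line is therefore (\ref{chain}).

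The conditional law in (\ref{trans}) depends on the past only through $\bm D_i$, which is the Markov property on $\{A_i<\infty\}$. On $\{A_i=\infty\}$ it is given by Proposition~\ref{infinite}, whose proof uses from this section only (\ref{func}) and (\ref{chain}). $\Box$

\begin{rem}\rm
The same proof applies to a single branching tree conditioned on non-extinction, for as long as $(0,i+1)$ exists. In that case the generations are finite, and the law in (BP) is conditioned on the survival of at least one tree. Since $\bm W_j\ne\emptyset$ implies this event, the conditioning only inserts in each term of (\ref{key}) an $\F_n$-measurable weight that does not depend on $\bm w$.
\end{rem}

\subsection{Proof of results for infinite coalescence times}

\subsubsection*{Proof of Proposition~\ref{infinite}}

We have $p_{n+R,\ell}\ge\P_\ell(Z^{(R)}_{\ell'}\ge1)\,p_{n,\ell'}$, and the first factor is positive for all $\ell,\ell'$. So the limits $\lim_np_{n,\ell}$ are all positive or all zero.

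\medskip\noindent
(a) If $A_i>N$, then the first surviving tree among $T_{N,1},T_{N,2},\dots$ has at most $i$ standing individuals. Conditioning on $\F_N$ and on the index of this tree, (BP) gives
$$\P(A_i>N)\le\max_\ell\ \P_\ell\big(1\le|\bm Z^{(N)}|\le i\big)/p_{N,\ell}.$$
A positive regular, non-singular process almost surely visits each state $\bm z\neq\bm 0$ only finitely often \cite[Chapter~II, Theorem~6.1]{H63}. So the numerators tend to $0$, while the denominators are bounded away from $0$.

\medskip\noindent
(b) Let $\Gamma$ be a set of sequences of words defined by their first $r$ coordinates. For $N\ge r$ put $h_N(\ell):=\P(\bm\eta_{N,\ell}\in\Gamma)$. By (\ref{chain}), both $\P(\bm D_1\in\Gamma)$ and, on $\{A_i=\infty\}$, $\P(\bm D_{i+1}\in\Gamma\,|\,\bm D_1,\dots,\bm D_i)$ are averages of the values of $h_N$, for every $N\ge r$. All of (b) therefore follows once we show that $\max h_N-\min h_N\to0$.

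By (\ref{eta}), $h_n=\bm P_nh_{n-1}$ for $n>r$, where $\bm P_n$ is the stochastic matrix with entries
$$\bm P_n(\ell,\ell'):=q_{n,\ell}\big(\{\bm w:\bm w_{[1]}=\ell'\}\big).$$
For each pair with $m_{\ell\ell'}>0$, fix a word $\bm v$ which contains $\ell'$ and has $Q_\ell(\bm v)>0$. Let $c>0$ be the smallest of the numbers $Q_\ell(\bm v)2^{-\|\bm v\|}$. For large $n$ all the $p_{n-1,\cdot}$ are at most $1/2$. By considering the event that $\bm v$ is drawn and only one designated letter $\ell'$ is kept, we get
$$\bm P_n(\ell,\ell')\ge c\,p_{n-1,\ell'}/p_{n,\ell}\qquad\text{whenever } m_{\ell\ell'}>0.$$
Any two types are joined by a path of $R$ such pairs, and the ratios telescope along it. So for large $N$ and all $\ell,\ell'$,
$$(\bm P_N\cdots\bm P_{N-R+1})(\ell,\ell')\ge c^R\,p_{N-R,\ell'}/p_{N,\ell}.$$
Choose $\ell'$ to maximize $p_{N-R,\ell'}$. Then $p_{N-R,\ell'}\ge p_{N-R,\ell}\ge p_{N,\ell}$ for every $\ell$, so all entries in column $\ell'$ of this stochastic matrix are at least $c^R$. Hence
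$$\max h_N-\min h_N\le(1-c^R)\,(\max h_{N-R}-\min h_{N-R})$$
for all large $N$, and the left side tends to $0$. $\Box$

\end{document}
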